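\documentclass[oneside]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[A Counterexample by Rotation]
{Shortest Paths through Stationary Ergodic Sequences: \\ a Counterexample by Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arlotto and Steele that the
Beardwood-Halton-Hammersley limit law can fail for a stationary ergodic sequence with
uniform marginals on the unit square. The example is explicit: a uniform random point is
translated repeatedly by $(\lambda,\lambda^2)$ modulo one, where $\lambda$ is Liouville's
constant. For every starting point, the length $L_n$ of the shortest path through the first
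$n$ points satisfies $\liminf n^{-1/2}L_n=0$ and $\limsup n^{-1/2}L_n\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

For points $x_1,\ldots,x_n$ of $[0,1]^2$, the shortest path that visits all of them has
Euclidean length
\[
L(x_1,\ldots,x_n)=\min_\sigma\sum_{t=1}^{n-1}|x_{\sigma(t)}-x_{\sigma(t+1)}|,
\]
with $\sigma$ ranging over the permutations of $\{1,\ldots,n\}$. When the points are drawn
independently and uniformly, \citet*{BHH} proved that $n^{-1/2}L$ converges almost surely to a
constant $\beta$, and that
\begin{equation}\label{eq:beta}
0.625\leq\beta\leq 0.922;
\end{equation}
see \citet{Steinerberger15} for an account of these bounds.

\citet{AS} showed that independence cannot be weakened to ergodicity in this theorem (the BHH
theorem). They proved that there are constants $c_1<c_2$ and a stationary ergodic process with
uniform marginals for which, almost surely, $n^{-1/2}L$ has lower limit at most $c_1$ and upper
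limit at least $c_2$. Our purpose is to prove this, with $c_1=0$ and $c_2=1$, for a process that
can be written in one line. Take $U$ uniformly distributed on $[0,1)^2$, and set
\begin{equation}\label{eq:process}
\lambda=\sum_{j=1}^\infty 10^{-j!},\qquad
\alpha=(\lambda,\lambda^2),\qquad
X_t=(U+t\alpha)\bmod 1 .
\end{equation}
Each coordinate of $X_t$ is reduced to $[0,1)$, and we write $L_n=L(X_1,\ldots,X_n)$.

\begin{theorem}[An Explicit Counterexample]\label{th:main}
The process $X_1,X_2,\ldots$ is stationary and ergodic, and $X_1$ is uniformly distributed on
$[0,1]^2$. For every value of $U$,
\[
\liminf_{n\to\infty}\frac{L_n}{n^{1/2}}=0<1\leq\limsup_{n\to\infty}\frac{L_n}{n^{1/2}}.
\]
\end{theorem}

The second theorem of Arlotto and Steele gives a stationary process with uniform marginals for
which $n^{-1/2}\E[L]$ has lower limit at most $2^{-1/2}\beta$ and upper limit at least $\beta$.
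In view of \eqref{eq:beta}, it is contained in the next statement.

\begin{theorem}[Oscillation of the Means]\label{th:mean}
For the process \eqref{eq:process},
\[
\liminf_{n\to\infty}\frac{\E[L_n]}{n^{1/2}}=0<1\leq\limsup_{n\to\infty}\frac{\E[L_n]}{n^{1/2}}.
\]
\end{theorem}

Sections \ref{se:ergodic} and \ref{se:paths} contain the whole proof of both theorems.
Section \ref{se:extensions}, which is not needed for them, treats other functionals and gives a
mixing counterexample.

\subsection*{Earlier Work: Twin Cities and Kronecker Sequences}

\citet{AS} begin with an independent sequence and repeatedly insert slightly shifted copies of
long blocks. The resulting ``twin cities'' increase the number of points at almost no cost in
length. Their proof extends the BHH theorem, in mean, to a class of dependent processes that is
closed under these insertions. It then passes to a limit process and uses Choquet's theorem to
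find a suitable ergodic component. We keep their idea that near repetition makes paths short,
but we use none of these steps, nor the BHH theorem itself.

Sequences of the form $t\alpha\bmod 1$ are called Kronecker sequences. Their path lengths can be
bounded in terms of discrepancy \citep{Steele80,Steinerberger10}, and Arlotto and Steele discuss
them as examples that obey a weak analog of the BHH theorem.

The work closest in method to ours is that of \citet{Pausinger}. He approximates a Kronecker
sequence by rational lattices, and he bounds the tour length from below by using the minimal
distance and from above by sweeping along parallel lines. He exhibits lattices whose normalized
tour length tends to one. He also reports numerical oscillation for
$\alpha=(91^{1/3},91^{2/3})$, and he poses the existence of a limit as a problem. Our two
estimates are of the same kind as his. What we add is a choice of $\alpha$ for which the
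oscillation can be proved, by using one rational approximation at two different times.

\subsection*{Observations on the Proof}

If $p/q$ is in lowest terms, the multiples of $(p/q,p^2/q^2)$ modulo one form a set of $q^2$
points. These points are at least $1/q$ apart, and they lie on $q$ vertical lines, so the
shortest path through them has length about $q$. If $p/q$ is extremely close to $\lambda$, our
process fills out a translate of this set by time $q^2$, up to a tiny error, and then retraces
it until time $q^3$. Thus $L_n$ stays near $q$ while $n^{1/2}$ grows from $q$ to $q^{3/2}$.

The tools are classical. The constant $\lambda$ and the arithmetic in Lemma \ref{lm:ergodic}
come from \citet{Liouville}, the Fourier proof of ergodicity is the standard one, and sweeps with
detours appear in \citet{Few}. Fast periodic approximation is a familiar source of examples in
ergodic theory \citep{KatokStepin}.

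\section{Rational Approximation and Ergodicity}\label{se:ergodic}

For an integer $k\geq 6$, let $q=10^{k!}$ and write $\sum_{j\leq k}10^{-j!}=p/q$. The last
decimal digit of $p$ is $1$, so $p$ and $q$ are coprime. The omitted terms of the series give
$0<\lambda-p/q<2q^{-k-1}$. Since $0<\lambda+p/q<1$, the same bounds hold for
$\lambda^2-p^2/q^2$. Hence
\begin{equation}\label{eq:approx}
\alpha=r+\delta,\qquad\text{where}\quad
r=\Big(\frac pq,\frac{p^2}{q^2}\Big)\quad\text{and}\quad 0<|\delta|\leq q^{-6}.
\end{equation}
Throughout the paper, $p$, $q$, $r$, and $\delta$ depend on $k$ in this way.

\begin{lemma}[Ergodicity of the Rotation]\label{lm:ergodic}
If $m\in\Z^2$ is nonzero, then $m\cdot\alpha\notin\Z$. The process \eqref{eq:process} is
stationary and ergodic, with uniform marginals.
\end{lemma}

\begin{proof}
Suppose that $m=(m_1,m_2)\neq 0$ and $m\cdot\alpha=a\in\Z$. Then $m\cdot r-a=-m\cdot\delta$ is an
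integer multiple of $q^{-2}$ of absolute value at most $|m|q^{-6}$, so it vanishes for all large
$k$. The nonzero polynomial $m_2x^2+m_1x-a$ then has infinitely many roots $p/q$, which is
impossible.

The map $Tx=(x+\alpha)\bmod 1$ preserves Lebesgue measure on $[0,1)^2$, and $X_t=T^tU$. This
gives stationarity and uniform marginals. If $f$ is the indicator of a $T$-invariant set, its
Fourier coefficients satisfy $\hat f(m)=e^{2\pi i m\cdot\alpha}\hat f(m)$. They therefore vanish
for $m\neq0$, and $f$ is constant almost everywhere. Thus $T$ is ergodic, and so is the process.
\end{proof}

\section{Two Path Length Estimates: Proof of Theorems \ref{th:main} and \ref{th:mean}}
\label{se:paths}

Both estimates hold for every $k\geq6$ and every value of $U$. All distances are the ordinary
Euclidean distances of the plane.

\begin{lemma}[Separation at Time $q^2$]\label{lm:long}
Any two of the points $X_1,\ldots,X_{q^2}$ are at least $q^{-1}-q^{-4}$ apart. Consequently,
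$L_{q^2}\geq q-1$.
\end{lemma}

\begin{proof}
Let $h$ be an integer that is not divisible by $q^2$. If $q\nmid h$, consider the first coordinate
$hp/q$ of $hr$. Otherwise $h=jq$ with $q\nmid j$, and we consider the second coordinate $jp^2/q$.
In either case the coordinate is a multiple of $1/q$, and it is not an integer because $p$ and $q$
are coprime. Therefore
\begin{equation}\label{eq:lattice}
|hr+z|\geq q^{-1}\qquad\text{whenever } q^2\nmid h \text{ and } z\in\Z^2.
\end{equation}
Now take $1\leq s<t\leq q^2$ and $h=t-s$. We have $X_t-X_s=hr+z+h\delta$ for some $z\in\Z^2$,
and $|h\delta|\leq q^{-4}$, so the first claim follows. A path through the points has $q^2-1$
edges, so its length is at least $(q^2-1)(q^{-1}-q^{-4})\geq q-1$.
\end{proof}

\begin{lemma}[A Short Path at Time $q^3$]\label{lm:short}
We have $L_{q^3}\leq q+5$.
\end{lemma}

\begin{proof}
Let $u$ be the first coordinate of $U$. Draw the vertical unit segments in the square whose
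abscissas lie in $u+q^{-1}\Z$, together with the left and right sides of the square. There are at
most $q+2$ segments. Traverse them from left to right, alternately upward and downward, and pass
from each to the next along the top or bottom side. This gives a curve of length at most $q+3$.

For $t\leq q^3$, the first coordinate of $X_t$ is within $t|\delta|\leq q^{-3}$ of some
$y\in u+q^{-1}\Z$, by \eqref{eq:approx}. Thus $X_t$ is within $q^{-3}$ of a segment: the one at
$y$ if $y\in[0,1]$, and a side of the square otherwise. A detour to $X_t$ and back costs at most
$2q^{-3}$, so all $q^3$ detours together cost at most $2$. We obtain a curve of length at most
$q+5$ that visits $X_1,\ldots,X_{q^3}$, and the triangle inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:mean}]
Lemma \ref{lm:ergodic} supplies stationarity, ergodicity, and uniformity. By Lemmas \ref{lm:long}
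and \ref{lm:short}, for every value of $U$,
\[
\frac{L_n}{n^{1/2}}\geq 1-\frac1q\quad\text{when } n=q^2,
\qquad\text{and}\qquad
\frac{L_n}{n^{1/2}}\leq\frac{q+5}{q^{3/2}}\quad\text{when } n=q^3.
\]
The times and the bounds do not depend on $U$, so the same inequalities hold with $\E[L_n]$ in
place of $L_n$. Letting $k\to\infty$ proves both theorems.
\end{proof}

\section{Other Functionals, Mixing, and Problems}\label{se:extensions}

Let $\Delta_n$ be the least distance between two of $X_1,\ldots,X_n$. Suppose that a nonnegative
functional $F_n=F(X_1,\ldots,X_n)$ satisfies
\begin{equation}\label{eq:sandwich}
n\Delta_n/2\leq F_n\leq L_n+2\qquad\text{for all even } n\geq4.
\end{equation}
Since $q$ is even, Lemmas \ref{lm:long} and \ref{lm:short} show that $n^{-1/2}F_n$ has lower limit
$0$ and upper limit at least $1/2$.

The minimal spanning tree, the Steiner tree, and the minimal matching all satisfy
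\eqref{eq:sandwich}. None is longer than the shortest path, and each has length at least
$\Delta_n/2$ inside each of the $n$ disjoint open discs of radius $\Delta_n/2$ about the points.
The Held-Karp bound, studied by \citet{GoemansBertsimas}, also satisfies \eqref{eq:sandwich}. It is
the value of a linear relaxation of the shortest tour problem in which the edges receive
nonnegative weights of total $n$, so it lies between $n\Delta_n$ and $L_n+2^{1/2}$.

Arlotto and Steele left open the Held-Karp case, as well as that of the total length $V_n$ of the
Voronoi edges of $X_1,\ldots,X_n$ inside the square. For independent samples the latter obeys a law
of BHH type \citep{McGivneyYukich}. Our process violates this law too, although here near
repetition makes the functional larger.

\begin{proposition}[Voronoi Edge Lengths]\label{pr:voronoi}
For the process \eqref{eq:process}, with probability one,
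$\liminf n^{-1/2}V_n\leq 36$ and $\limsup n^{-1/2}V_n=\infty$.
\end{proposition}

\begin{proof}
Let $C_t$ be the Voronoi cell of $X_t$ within $[0,1]^2$. The perimeters of $C_1,\ldots,C_n$ sum to
$2V_n+4$.

First take $n=q^2$, and let $C_t'\supseteq C_t$ be the cell of $X_t$ within $[-1,2]^2$. By Lemma
\ref{lm:long}, this convex polygon contains the disc of radius $1/(4q)$ about $X_t$. Cutting it
into triangles with apex $X_t$ shows that its perimeter is at most $8q$ times its area. These areas
sum to $9$, and perimeter is monotone under inclusion of convex sets. Hence $2V_n+4\leq72q$.

Next take $n=q^3$. For $s,t\leq n$ we have $X_t-X_s=w+(t-s)\delta$ with $w\in(t-s)r+\Z^2$.
Either $w=0$ or $|w|\geq 1/q$; this follows from \eqref{eq:lattice} if $q^2\nmid t-s$, and from
$w\in\Z^2$ otherwise. So $X_t-X_s$ is either parallel to $\delta$ or of length at least $1/(2q)$.
In both cases, no point of the segment of length $1/(2q)$ centered at $X_t$ and perpendicular to
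$\delta$ is closer to $X_s$ than to $X_t$. If $X_t\in[1/4,3/4]^2$, then $C_t$ contains this segment
and has perimeter at least $1/q$. By the ergodic theorem there are almost surely $n/4+o(n)$ such
indices $t\leq n$. Thus $2V_n+4\geq(1/4+o(1))q^2$, while $n^{1/2}=q^{3/2}$.
\end{proof}

Arlotto and Steele also raised the possibility that their limit process is mixing. We do not decide
that question, and a rotation is never mixing. However, a mixing counterexample results if we let
the rotation pause at random. Let $\xi_1,\xi_2,\ldots$ be independent fair coin tosses with values
in $\{0,1\}$, independent of $U$, and set
\[
S_t=1+\xi_1+\cdots+\xi_{t-1},\qquad Y_t=X_{S_t}.
\]

\begin{proposition}[A Mixing Markov Chain]\label{pr:mixing}
The process $Y=(Y_1,Y_2,\ldots)$ is a stationary Markov chain with uniform marginals, and it is
mixing in the sense of ergodic theory. With probability one, $n^{-1/2}L(Y_1,\ldots,Y_n)$ has lower
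limit $0$ and upper limit at least $2^{-1/2}$.
\end{proposition}

\begin{proof}
Since $Y_1$ is uniform and $Y_{t+1}=(Y_t+\xi_t\alpha)\bmod1$, the process is a stationary Markov
chain. Its transition operator $K$ multiplies the Fourier coefficient at $m$ by
$(1+e^{2\pi i m\cdot\alpha})/2$, which has modulus less than one for $m\neq0$ by Lemma
\ref{lm:ergodic}. Parseval's identity then gives $K^tg\to\int g$ in $L^2$ for every $g\in L^2$.
Let $A$ be an event determined by $Y_1,\ldots,Y_s$, let $B$ be a Borel set of sequences, and put
$g(x)=\P(Y\in B\mid Y_1=x)$. As $t\to\infty$,
\[
\P\big(A\cap\{(Y_{s+t},Y_{s+t+1},\ldots)\in B\}\big)
=\E[\mathbf{1}_A\,(K^tg)(Y_s)]\longrightarrow\P(A)\,\P(Y\in B).
\]
Every event determined by $Y$ can be approximated by such events $A$, so $Y$ is mixing.

Finally, $\{Y_1,\ldots,Y_n\}=\{X_1,\ldots,X_{S_n}\}$, so $L(Y_1,\ldots,Y_n)=L_{S_n}$. Almost surely
$S_n/n\to1/2$ and $S_n$ visits every positive integer. The claim now follows from Theorem
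\ref{th:main}.
\end{proof}

Two questions are not addressed by these arguments. First, our vector $\alpha$ has exceptionally
good rational approximations. Does $n^{-1/2}L_n$ also fail to converge for almost every $\alpha$, as
\citet{Pausinger} suspects of the generic case? Second, Proposition \ref{pr:mixing} shows that mixing
alone does not restore the BHH theorem. Which quantitative conditions on the dependence do?

\end{document}
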